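\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{openquestion}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title[Moduli of smoothness and long inequalities]{Moduli of Smoothness Are Cut Out by Arbitrarily Long Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lebesgue and Nikol'skii, the moduli of continuity are exactly the continuous, nondecreasing, subadditive functions that vanish at $0$. We consider the corresponding problem for moduli of order $k\ge2$. We give an exact description on any bounded range of steps, for every $k$, both for continuous and for uniformly continuous functions on the line. Subadditivity is replaced by the linear inequalities that come from polynomial identities among the $(z^j-1)^k$. We then show that no description by conditions of bounded length exists, linear or otherwise. For every $k\ge2$ and every $N$, we construct a function that agrees with a $k$-th modulus at any $N$ points but is not a $k$-th modulus. As a corollary, it can be chosen so that it is not even asymptotically equivalent to one. In particular, Konyagin's four-term inequality for second moduli cannot be completed to a characterization by finitely many inequalities of its kind.
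\end{abstract}

\maketitle

\section{Introduction}

Moduli of continuity of higher order, also called moduli of smoothness, go back to Bernstein and were studied systematically by Marchaud \cite{Marchaud}. For $f\colon\R\to\R$ and an integer $k\ge1$, let
\[
\Delta_h^kf(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj f(x+jh).
\]
The \emph{$k$-th modulus} of $f$ is the function
\[
\omega_k(f,t)=\sup\bigl\{\,|\Delta_h^kf(x)| : x\in\R,\ 0\le h\le t\,\bigr\}.
\]
The \emph{description problem} asks which functions of $t$ arise in this way.

We call a function on $[0,1]$ or on $[0,\infty)$ \emph{admissible} if it is continuous, nondecreasing, and zero at $0$. Every modulus of a uniformly continuous function is admissible.

\subsection{First order and subadditivity}

For $k=1$ the answer is classical.

\begin{theorem}[Lebesgue--Nikol'skii; see \cite{Nikolskii,ShevchukBook}]
\label{thm:LN}
An admissible function $\omega$ on $[0,\infty)$ is the first modulus of a uniformly continuous function if and only if $\omega(s+t)\le\omega(s)+\omega(t)$ for all $s,t\ge0$.
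\end{theorem}

Thus first moduli are recognized by looking at three values at a time. Besov and Stechkin \cite{BesovStechkin} described the first moduli in $L_2$. We work with the uniform norm throughout.

\subsection{Higher orders and majorants}

For $k\ge2$ there is a description up to constant factors. An admissible function is a \emph{$k$-majorant} if $\omega(t)/t^k$ is nonincreasing. On a bounded range of steps, $k$-majorants and $k$-th moduli have the same orders of magnitude; see Geit \cite{Geit72} and Shevchuk \cite{Shevchuk76,ShevchukBook}. Konyagin showed that the constant factors cannot be removed.

\begin{theorem}[Konyagin \cite{Konyagin}]
Every second modulus satisfies
\begin{equation}
\label{eq:konyagin}
2\omega(T)\le\omega(T+t)+\omega(T-t)+2\omega(t)\qquad\text{for }0\le t\le T.
\end{equation}
There is a $2$-majorant that is not asymptotically equivalent, as $t\to0$, to any second modulus.
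\end{theorem}

Bezkryla, Nesterenko and Chaikovs'kyi obtained inequalities of this kind for other orders \cite{BNC15,BNC19}. In the other direction, Geit \cite{Geit98} gave a sufficient condition for $k=2$ and asked whether it is necessary. Chaikovs'kyi \cite{Chaikovskyi} proved that it is not. To our knowledge, no necessary and sufficient condition has been given for any $k\ge2$.

\subsection{Relations and the description theorem}

For a real Laurent polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients. A \emph{relation} of order $k$ is an identity
\begin{equation}
\label{eq:relation}
(z^n-1)^k=\sum_{j=1}^mQ_j(z)\,(z^j-1)^k,
\qquad 1\le n\le m,\quad Q_j\in\R[z,z^{-1}].
\end{equation}
Substituting for $z$ the shift by $\delta>0$, we see that every $k$-th modulus satisfies
\begin{equation}
\label{eq:inequality}
\omega(n\delta)\le\sum_{j=1}^m\|Q_j\|\,\omega(j\delta).
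\end{equation}
Our first result says that there are no other constraints. We normalize the range of steps to $[0,1]$; any bounded range reduces to this by dilation.

\begin{theorem}[Description theorem]
\label{thm:description}
Let $k\ge1$, and let $\omega$ be admissible on $[0,1]$.
\begin{enumerate}[\rm(a)]
\item There is a continuous $f\colon\R\to\R$ with $\omega_k(f,\cdot)=\omega$ on $[0,1]$ if and only if \eqref{eq:inequality} holds for every relation \eqref{eq:relation} and every $\delta\in(0,1/m]$.
\item There is a uniformly continuous such $f$ if and only if there is a constant $K\ge0$ with the following property. For every identity of Laurent polynomials
\[
(z^n-1)^k=\sum_{j=1}^mQ_j(z)\,(z^j-1)^k+\sum_{j=1}^mR_j(z)\,(z^j-1),
\qquad 1\le n\le m,
\]
and every $\delta\in(0,1/m]$, we have
\begin{equation}
\label{eq:inequality-K}
\omega(n\delta)\le\sum_{j=1}^m\|Q_j\|\,\omega(j\delta)+K\sum_{j=1}^m\|R_j\|.
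\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:finite}
An admissible function on $[0,1]$ is the $k$-th modulus of a continuous function if and only if it agrees on every finite subset of $[0,1]$ with some $k$-th modulus.
\end{corollary}

Theorem~\ref{thm:description} does not prescribe the modulus on the whole half-line, and the function that it produces need not be periodic.

\begin{openquestion}
What further conditions, if any, describe $k$-th moduli on all of $[0,\infty)$, or the $k$-th moduli of functions with a given period?
\end{openquestion}

\subsection{Conditions of bounded length do not suffice}

For $k=1$, Theorem~\ref{thm:LN} replaces the family \eqref{eq:inequality} by a single three-term inequality. One may hope that for $k\ge2$ a finite list of inequalities like \eqref{eq:konyagin} does the same. Our main result rules this out.

\begin{theorem}[No finite-point test]
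\label{thm:no-test}
Let $k\ge2$ and $N\ge1$. There is an admissible function $\omega$ on $[0,\infty)$ with the following properties:
\begin{enumerate}[\rm(i)]
\item for every set $X\subset[0,\infty)$ of at most $N$ points there is a continuous, compactly supported function $f$ with $\omega_k(f,\cdot)=\omega$ on $X$,
\item $\omega$ violates an inequality \eqref{eq:inequality} with $m\delta\le1$, and so it does not agree on $[0,1]$ with the $k$-th modulus of any function,
\item $0<\omega(t)\le C\min\{t^k,1\}$ for some constant $C$ and all $t>0$.
\end{enumerate}
\end{theorem}

By (i), the function $\omega$ satisfies every necessary condition that involves at most $N$ of its values at a time, whether or not the condition is linear. Hence \textbf{$k$-th moduli have a characterization of bounded length if and only if $k=1$.} This conclusion holds on $[0,1]$ and on the whole half-line; see Example~\ref{ex:periodic} for periodic functions. It also survives the passage to asymptotic equivalence, as considered in \cite{Konyagin}.

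\begin{corollary}
\label{cor:asymptotic}
Let $k\ge2$ and $N\ge1$. There is an admissible function $\Omega$ on $[0,\infty)$ that has property {\rm(i)} of Theorem~\ref{thm:no-test}, such that no function $f$ satisfies $\omega_k(f,t)/\Omega(t)\to1$ as $t\to0$.
\end{corollary}

\subsection{Technique: Positive relations and perturbations between grid points}

Theorem~\ref{thm:description} follows from the Hahn--Banach theorem, together with a regularization and a gluing argument.

For Theorem~\ref{thm:no-test} we work near the modulus $t^k$. The inequalities that it satisfies with equality come from relations whose $Q_j$ have nonnegative coefficients. We show that, for a large prime $p$, the polynomial $(z^p-1)^k$ has such a decomposition into steps comparable to $p$, and that every such decomposition uses many different steps. For existence, we solve the identity modulo $(z^q-1)^k$ and then show that the quotient is nonnegative, as in Gomory's group relaxation of integer programs \cite{Gomory}. For the lower bound, we use the square of an additive function, as in the standard proof of Dehn's theorem on squared rectangles \cite{Dehn}.

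It remains to pass from the integers to real steps without creating shorter tight inequalities. We keep the values on the grid and add a periodic bump between consecutive grid points. For subadditive functions, perturbations that preserve all grid values appear in the fill-in constructions of Gomory--Johnson \cite{GomoryJohnson} and K\"oppe--Zhou \cite{KoeppeZhou}. No theorem from these papers is needed below.

\subsection{Structure of the paper}

Section~\ref{s:prelim} collects facts on differences, and section~\ref{s:description} proves Theorem~\ref{thm:description}. The proof of Theorem~\ref{thm:no-test} occupies sections~\ref{s:relations}--\ref{s:proof} and is independent of section~\ref{s:description}. Section~\ref{s:examples} contains examples, and section~\ref{s:corollaries} derives the corollaries.

\section{Preliminaries on differences}
\label{s:prelim}

We write
\[
P_n(z)=(1+z+\dots+z^{n-1})^k,\qquad\text{so that}\qquad (z^n-1)^k=P_n(z)\,(z-1)^k.
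\]
The coefficients of $P_n$ are nonnegative, symmetric and unimodal. They have sum $n^k$ and are at most $n^{k-1}$.

Let $B_h$ be the $k$-fold convolution of the indicator function of $[0,h]$. It is supported on $[0,kh]$, symmetric about $kh/2$, and satisfies
\[
\int B_h=h^k,\qquad 0\le B_h\le h^{k-1},\qquad
B_h(s)=\frac{s^{k-1}}{(k-1)!}\quad\text{for }0<s<h.
\]
Also $B_h\le B_t$ for $h\le t$. If $f^{(k-1)}$ is locally Lipschitz, then
\begin{equation}
\label{eq:peano}
\Delta_h^kf(x)=\int f^{(k)}(x+s)\,B_h(s)\,ds.
\end{equation}

The first lemma is a qualitative form of Marchaud's inequality \cite{Marchaud}. In it, the suprema defining the moduli are taken over $x,h\in G$.

\begin{lemma}
\label{lem:marchaud}
Let $G$ be a dense subgroup of $\R$. If $F\colon G\to\R$ satisfies $\omega_1(F,1)<\infty$ and $\omega_k(F,t)\to0$ as $t\to0$, then $F$ is uniformly continuous on $G$.
\end{lemma}

\begin{proof}
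For $j\ge1$, the limit $\ell_j=\lim_{t\to0}\omega_j(F,t)$ is finite. There is a polynomial $U_j$ with
\[
(z^2-1)^j-2^j(z-1)^j=U_j(z)(z-1)^{j+1}.
\]
Hence $2^j\omega_j(F,t)\le\omega_j(F,2t)+\|U_j\|\,\omega_{j+1}(F,t)$, and so $(2^j-1)\ell_j\le\|U_j\|\,\ell_{j+1}$. From $\ell_k=0$ we obtain $\ell_1=0$.
\end{proof}

\begin{lemma}
\label{lem:glue}
Let $f_1,\dots,f_d$ be continuous and compactly supported, and let $T>0$. There is a continuous, compactly supported $f$ with $\omega_k(f,t)=\max_i\omega_k(f_i,t)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Add translates of the $f_i$ whose supports are more than $kT$ apart.
\end{proof}

For a bounded measurable function $w$, define
\begin{equation}
\label{eq:bracket}
[w](t)=\sup_{x\in\R}\int w(x+s)\,B_t(s)\,ds.
\end{equation}

\begin{lemma}
\label{lem:realize}
Let $w\ge\frac12$ be bounded and measurable, and let $J$ be a compact interval. There is a continuous, compactly supported $f$ with $\omega_k(f,t)\le[w](t)$ for all $t>0$. Equality holds whenever the supremum in \eqref{eq:bracket} is attained at some $x$ with $[x,x+kt]\subseteq J$.
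\end{lemma}

\begin{proof}
Let $v$ be the $k$-fold integral of $w\mathbf 1_J$ that vanishes to the left of $J$. To the right of $J$ it is a polynomial of degree less than $k$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $f(x)=\chi(x/\ell)v(x)$, where $\ell$ is large.

By the Leibniz rule, $f^{(k)}=O(1/\ell)$ on $[\ell,2\ell]$. So for large $\ell$ we have, almost everywhere, $f^{(k)}=w$ on $J$ and $|f^{(k)}|\le w$ on $\R$. Both assertions now follow from \eqref{eq:peano} and from $B_h\le B_t$ for $h\le t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:description}}
\label{s:description}

Necessity follows by substituting the shift by $\delta$ for $z$. In part (b) we take $K=\omega_1(f,1)$, which is finite for uniformly continuous $f$.

We prove sufficiency in both parts at once. In part (a), put $r=k$ and $K=\omega(1)$. In part (b), put $r=1$. In either case, \eqref{eq:inequality-K} holds for $0<\delta\le1/m$ whenever $n\le m$ and
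\begin{equation}
\label{eq:relation-r}
(z^n-1)^k=\sum_{j=1}^mQ_j(z)\,(z^j-1)^k+\sum_{j=1}^mR_j(z)\,(z^j-1)^r.
\end{equation}
We may assume that $\omega(1)>0$. For $0<h\le1$ and $n=\lceil1/h\rceil$, the relation $(z^n-1)^k=P_n(z)(z-1)^k$ gives $\omega(1)\le n^k\omega(1/n)$. Therefore
\begin{equation}
\label{eq:lower}
\omega(h)\ge2^{-k}\omega(1)\,h^k.
\end{equation}

Fix $T\in(0,1]$ and $\epsilon>0$, and let $G=T\Q$.

\begin{claim}
\label{claim:HB}
There is $g\colon G\to\R$ with $\Delta_T^kg(0)=\omega(T)$ such that $|\Delta_h^kg|\le\omega(h)$ and $|\Delta_h^rg|\le K$ for all $h\in G\cap(0,1]$.
\end{claim}

\begin{proof}
Consider the group algebra of $G$, with basis $z^x$, $x\in G$. Let $E$ be the subspace spanned by the elements $z^x(z^h-1)^k$ and $z^x(z^h-1)^r$, where $x\in G$ and $h\in G\cap(0,1]$. Assign the cost $\omega(h)$ to the former and the cost $K$ to the latter. For $e\in E$, let $\nu(e)$ be the infimum of $\sum_i|c_i|\operatorname{cost}(e_i)$ over all finite representations $e=\sum_ic_ie_i$ by these generators. Then $\nu$ is a seminorm.

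A representation of $(z^T-1)^k$ involves finitely many elements of $G$. They lie in $\delta\Z$ for some $\delta=T/n$, so the representation is an identity \eqref{eq:relation-r} in the variable $z^\delta$. By \eqref{eq:inequality-K}, we have $\nu\bigl((z^T-1)^k\bigr)=\omega(T)$.

The Hahn--Banach theorem gives a linear functional $\Phi$ on $E$ with $|\Phi|\le\nu$ and $\Phi\bigl((z^T-1)^k\bigr)=\omega(T)$. Extend $\Phi$ linearly to the whole algebra and put $g(x)=\Phi(z^x)$.
\end{proof}

\begin{claim}
\label{claim:smooth}
There is $u\in C^\infty(\R)$, with bounded derivatives of every order at least $r$, such that $\Delta_T^ku(0)>\omega(T)-\epsilon$, and $|\Delta_h^ku|\le\omega(h)$ and $|\Delta_h^ru|\le K$ for all $h\in[0,1]$.
\end{claim}

\begin{proof}
For positive $h\in G$ put $F_h=\Delta_h^rg$. Writing $\tau_h$ for the shift by $h$, we have
\begin{equation}
\label{eq:cocycle}
F_{nh}=(1+\tau_h+\dots+\tau_h^{n-1})^rF_h
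\qquad\text{and}\qquad
\Delta_h^rF_\eta=\Delta_\eta^rF_h.
\end{equation}
For $h\le1$, the function $F_h$ is bounded and $\omega_k(F_h,t)\le2^r\omega(t)$. By Lemma~\ref{lem:marchaud} and the first identity in \eqref{eq:cocycle}, every $F_h$ extends to a bounded continuous function on $\R$. The identities \eqref{eq:cocycle} remain true for the extensions.

Fix a positive $\eta\in G$. Define $\mathcal AF(x)=\frac1\eta\int_0^\eta F(x+s)\,ds$, and choose $u$ with $u^{(r)}=\eta^{-r}F_\eta$. We show that
\begin{equation}
\label{eq:average}
\Delta_h^ru=\mathcal A^rF_h\qquad\text{for all positive }h\in G.
\end{equation}
Both sides are bounded, and by the second identity in \eqref{eq:cocycle} they have the same $r$-th derivative. So they differ by a constant $c(h)$. The first identity gives $c(nh)=n^rc(h)$, and \eqref{eq:peano} for order $r$ gives $c(\eta)=0$. Since $h$ and $\eta$ have a common multiple, $c(h)=0$.

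By \eqref{eq:average}, $\Delta_h^ku$ is obtained by applying $\mathcal A^r$ to the continuous extension $\Delta_h^{k-r}F_h$ of $\Delta_h^kg$. The two upper bounds follow for $h\in G\cap(0,1]$, and then for all $h\in[0,1]$ by continuity. If $\eta$ is small, then $\Delta_T^ku(0)>\omega(T)-\epsilon$. Convolution with a smooth probability density of sufficiently small support preserves these properties and makes all derivatives of order at least $r$ bounded.
\end{proof}

\begin{claim}
\label{claim:cutoff}
There is $v\in C^\infty(\R)$, with $v^{(r)}$ compactly supported, such that $\Delta_T^kv(0)>\omega(T)-\epsilon$, and $|\Delta_h^kv|\le\omega(h)$ and $|\Delta_h^rv|\le K+1$ for all $h\in[0,1]$.
\end{claim}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi(0)=1$. Choose $v$ with $v^{(r)}(x)=\chi(x/\ell)u^{(r)}(x)$. For $j\in\{r,k\}$, the Leibniz rule gives
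\[
v^{(j)}(y)=\chi(x/\ell)\,u^{(j)}(y)+O(1/\ell),
\]
uniformly for $|y-x|\le k$. By \eqref{eq:peano} for order $j$,
\[
\Delta_h^jv(x)=\chi(x/\ell)\,\Delta_h^ju(x)+O(h^j/\ell),
\]
uniformly in $x\in\R$ and $h\in[0,1]$. In view of \eqref{eq:lower}, $|\Delta_h^kv|\le(1+C/\ell)\,\omega(h)$ with $C$ independent of $\ell$. Divide $v$ by $1+C/\ell$ and take $\ell$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
Let $(T_i,\epsilon_i)$ run through the rational pairs in $(0,1]^2$, and let $v_i$ be given by Claim~\ref{claim:cutoff}. Choose $x_i$ so that the supports of the functions $v_i^{(r)}(\cdot-x_i)$ are more than $k$ apart. Let $f$ satisfy
\[
f^{(r)}=\sum_iv_i^{(r)}(\cdot-x_i).
\]
On any interval of length $k$, the function $f$ differs by a polynomial of degree less than $r$ from $0$ or from a translate of a single $v_i$. Hence $\omega_k(f,t)\le\omega(t)$ on $[0,1]$, with equality for rational $t$. Since $\omega_k(f,\cdot)$ is nondecreasing and $\omega$ is continuous, equality holds for all $t\in[0,1]$.

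If $r=1$, then also $\omega_1(f,1)\le K+1$, and $f$ is uniformly continuous by Lemma~\ref{lem:marchaud}.
\end{proof}

\section{Positive relations}
\label{s:relations}

From now on $k\ge2$. A \emph{positive relation for $n$} is an identity
\begin{equation}
\label{eq:positive}
(1-z^n)^k=\sum_aQ_a(z)\,(1-z^a)^k
\end{equation}
in which all $Q_a$ have nonnegative coefficients. Its \emph{steps} are the positive integers $a$ with $Q_a\ne0$. Dividing by $(1-z)^k$ gives $P_n=\sum_aQ_aP_a$. Therefore every monomial $z^x$ of $Q_a$ satisfies $0\le x\le k(n-a)$, and
\begin{equation}
\label{eq:mass}
n^k=\sum_a\|Q_a\|\,a^k.
\end{equation}

\begin{lemma}
\label{lem:existence}
There is $\rho=\rho(k)\in(0,1)$ such that every sufficiently large $n$ has a positive relation with all steps in $[\rho n,n-1]$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac18]$ with
\begin{equation}
\label{eq:theta}
(k+2)\,\theta^{k-1}\le\frac{4^{1-k}}{(k-1)!}.
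\end{equation}
The constant $\rho\in(0,\frac{\theta}{2k})$ will be chosen at the end. Let $n$ be large, put $b=\lfloor\theta n\rfloor$, and choose $q\equiv1\pmod{k!}$ with $\rho n\le q\le2\rho n$. Then $kq\le b$. Define
\[
A(z)=q^{-k}z^bP_q(z)=\sum_a\alpha_az^a.
\]
The $\alpha_a$ are nonnegative, sum to $1$, and vanish unless $b\le a\le2b$. Put
\begin{align}
\sigma(z)&=(1-z^n)^k-\sum_{i=0}^k\sum_a\alpha_a\,z^{i(n-a)}(1-z^a)^k
\label{eq:sigma1}\\
&=-\sum_{\substack{0\le i,j\le k\\ i\ne j}}(-1)^j\binom kj z^{in}A(z^{j-i}).
\label{eq:sigma2}
\end{align}
To obtain \eqref{eq:sigma2}, expand $(1-z^a)^k$ with index $j$. The terms with $j=i$ add up to $(1-z^n)^k$.

By \eqref{eq:sigma1}, the polynomial $\sigma$ vanishes to order at least $k$ at $z=1$. By \eqref{eq:sigma2}, it does so at every other $q$-th root of unity as well, because each $j-i$ is prime to $q$. Hence
\[
W(z)=\frac{\sigma(z)}{(1-z^q)^k}=\sum_xW_xz^x
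\]
is a polynomial. It suffices to prove that all $W_x$ are nonnegative. Indeed, \eqref{eq:sigma1} is then a positive relation whose steps lie in $\{q\}\cup[b,2b]$.

From \eqref{eq:sigma1} we have $z^{kn}\sigma(1/z)=(-1)^k\sigma(z)$, and so $W_x=W_{k(n-q)-x}$. We may therefore assume that $x\le kn/2$.

The only term of \eqref{eq:sigma2} that contains exponents below $2b$ is the one with $(i,j)=(0,1)$, namely $kA(z)$. Its contribution to $W$ is the power series $kq^{-k}z^b(1-z)^{-k}$. Thus $W_x\ge0$ for $x<2b$.

For the remaining $x$, we compare $q^kW$ with
\begin{equation}
\label{eq:V}
V(z)=P_n(z)-\sum_{i=0}^kz^{i(n-b)}P_b(z)
=-\sum_{i\ne j}(-1)^j\binom kj\frac{z^{in+(j-i)b}}{(1-z)^k}.
\end{equation}
Let $c(y)$ be the coefficient of $z^y$ in $(1-z)^{-k}$. So $c(y)=\binom{y+k-1}{k-1}$ for $y\ge0$, and $c(y)=0$ for $y<0$. The function $c$ is nondecreasing.

\begin{claim}
\label{claim:error}
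For $x\le kn/2$ we have $|q^kW_x-V_x|\le C_k\,q\,n^{k-2}$, where $C_k$ depends only on $k$.
\end{claim}

\begin{proof}
For $1\le d\le k$, let
\[
H_d(z)=\frac{1-z^{dq}}{(1-z^d)(1-z^q)}=\frac{1+z^q+\dots+z^{(d-1)q}}{1-z^d}.
\]
The numbers $0,q,\dots,(d-1)q$ represent each residue modulo $d$ once. So the coefficients of $H_d$ are $0$ or $1$, and they equal $1$ from degree $(d-1)q$ on. We have
\[
\frac{q^kA(z^{d})}{(1-z^q)^k}=z^{db}H_d(z)^k
\qquad\text{and}\qquad
\frac{q^kA(z^{-d})}{(1-z^q)^k}=z^{-db-dk(q-1)}H_d(z)^k.
\]
Put $y=x-in-(j-i)b$. It follows that the coefficient of $z^x$ in
\[
q^kz^{in}A(z^{j-i})/(1-z^q)^k
\]
lies between $c(y-k^2q)$ and $c(y+k^2q)$. The corresponding coefficient in \eqref{eq:V} is $c(y)$.

Here $y+k^2q\le x+kb\le kn$, and consecutive values of $c$ up to $kn$ differ by $O_k(n^{k-2})$. Summing over $(i,j)$ proves the claim.
\end{proof}

\begin{claim}
\label{claim:main-term}
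For $2b\le x\le kn/2$ we have $V_x\ge b^{k-1}/(k-1)!$.
\end{claim}

\begin{proof}
We use the first expression in \eqref{eq:V}. Suppose that $x\le n/4$. The coefficient of $z^x$ in $P_n$ is $c(x)$, and only $i=0$ contributes to the sum. Coefficientwise, $P_b(z)\le(1-z^b)/(1-z)^k$. Therefore
\[
V_x\ge c(x)-\bigl(c(x)-c(x-b)\bigr)\ge c(b)\ge\frac{b^{k-1}}{(k-1)!}.
\]
Now suppose that $x>n/4$. By symmetry and unimodality, the coefficient of $z^x$ in $P_n$ is at least $c(\lceil n/4\rceil)$. By \eqref{eq:theta},
\[
V_x\ge\frac{(n/4)^{k-1}}{(k-1)!}-(k+1)\,b^{k-1}\ge b^{k-1}.\qedhere
\]
\end{proof}

Choose $\rho$ so small that $2C_k\rho<\theta^{k-1}/(k-1)!$. For large $n$, Claims~\ref{claim:error} and~\ref{claim:main-term} give $W_x\ge0$ for $2b\le x\le kn/2$. This proves Lemma~\ref{lem:existence}.
\end{proof}

\begin{lemma}
\label{lem:length}
Let $N\ge1$ and $\kappa>0$. If $p$ is a sufficiently large prime, then every positive relation for $p$ with all steps in $[\kappa p,p-1]$ has more than $N$ steps.
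\end{lemma}

\begin{proof}
Consider such a relation with steps $a_1,\dots,a_d$, where $1\le d\le N$. Put $s=(p,a_1,\dots,a_d)$. A \emph{piece} is a pair $(x,a_i)$ such that $z^x$ occurs in $Q_{a_i}$, and its \emph{nodes} are the numbers $x+ja_i$, $0\le j\le k$. We also count $0,p,\dots,kp$ as nodes. All nodes lie in $[0,kp]$.

We first show that every node has the form $\nu\cdot s$ with $\nu\in\Z_{\ge0}^{d+1}$. It suffices to treat the left ends $x$ of pieces, which we do by induction on $x$. If $p\mid x$, there is nothing to prove. Otherwise $z^x$ does not occur in $(1-z^p)^k$. The pieces that start at $x$ contribute positively to the coefficient of $z^x$ on the right of \eqref{eq:positive}, so another piece must cancel them. Thus $x=x'+ja_i$ for some piece $(x',a_i)$ and some $j\ge1$, and the induction hypothesis applies to $x'$.

Since the entries of $s$ are at least $\kappa p$, any such representation of a node has $\|\nu\|_1\le k/\kappa$. Let $\Lambda\subseteq\Q^{d+1}$ be the span of
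\[
\bigl\{\,\nu\in\Z^{d+1} : \nu\cdot s=0,\ \|\nu\|_1\le2k/\kappa\,\bigr\}.
\]
Take $y=(y_0,\dots,y_d)\in\Lambda^\perp$. Then $Y(\nu\cdot s)=\nu\cdot y$, for $\nu\in\Z_{\ge0}^{d+1}$, is a well-defined function on the nodes. It satisfies $Y(jp)=jy_0$, and $Y(x+ja_i)=Y(x)+jy_i$ for every piece $(x,a_i)$.

In \eqref{eq:positive}, replace each monomial $z^\xi$ by the number $\xi^{k-2}Y(\xi)^2$. Along a piece $(x,a_i)$, this number is a polynomial in $j$ of degree at most $k$, with coefficient $a_i^{k-2}y_i^2$ at $j^k$. After dividing by $(-1)^kk!$, we obtain
\[
p^{k-2}y_0^2=\sum_{i=1}^d\|Q_{a_i}\|\,a_i^{k-2}\,y_i^2.
\]
So $y_0=0$ implies $y=0$. Hence $\Lambda^\perp$ is the line spanned by $s$, and $\Lambda$ determines $a_1/p$.

For given $k$, $N$ and $\kappa$, there are only finitely many possible subspaces $\Lambda$. Thus $a_1/p$ lies in a finite set that does not depend on $p$. Since $p$ is prime, it is the reduced denominator of $a_1/p$, and so $p$ is bounded.
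\end{proof}

\section{Construction of the function $\omega$}
\label{s:construction}

Fix $k\ge2$ and $N\ge1$. Let $\rho$ be as in Lemma~\ref{lem:existence}, and put $\kappa=\rho/(4k)$. Choose a prime $p$ to which Lemmas~\ref{lem:existence} and~\ref{lem:length} apply, so large that
\[
a_0:=\Bigl\lfloor\frac{\rho p}{2k}\Bigr\rfloor\ge\max\{2,\kappa p\}.
\]
We work with the grid $\Z$ and dilate at the end.

Let $\mathcal S$ be the finite family of all sets $S\subseteq\{a_0,\dots,p-1\}$ with $|S|\le N$. By Lemma~\ref{lem:length} and Farkas' lemma, for each $S\in\mathcal S$ there is a function $g_S\colon\{0,\dots,kp\}\to\R$ with
\begin{equation}
\label{eq:farkas}
\Delta_p^kg_S(0)=p^k,\qquad
\Delta_a^kg_S(j)\le0\quad\text{for }a\in S,\ 0\le j\le k(p-a).
\end{equation}
Subtracting a polynomial of degree less than $k$, we may assume that
\begin{equation}
\label{eq:normalize}
g_S(ip)=0\quad\text{for }0\le i<k,\qquad g_S(kp)=p^k.
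\end{equation}

Fix a smooth function $\varphi$, supported in $(-\frac14,\frac14)$, with $0\le\varphi\le1$ and $\varphi(0)=1$. Define
\[
u_S(x)=\sum_{j=0}^{kp}g_S(j)\,\varphi(x-j),
\qquad
\mu_S=u_S^{(k)}-L_S\,\mathbf 1_{\R\setminus[-\frac14,\,kp+\frac14]},
\]
where $L_S=8^kk!\,\|u_S\|_\infty$. Choose $\eta\in(0,\frac1{8k})$ so small that
\begin{equation}
\label{eq:eta}
\|\Delta_t^ku_S-\Delta_{t'}^ku_S\|_\infty\le\tfrac12
\qquad\text{whenever }|t-t'|\le\eta\text{ and }S\in\mathcal S.
\end{equation}
Put $I=[p-\eta,p+\eta]$.

\begin{lemma}
\label{lem:mu}
Let $S\in\mathcal S$.
\begin{enumerate}[\rm(a)]
\item If $t\ge p+\frac34$, or if $|t-a|\le\eta$ for some $a\in S$, then $[\mu_S](t)\le\frac12t^k$.
\item If $t\in I$, then $[\mu_S](t)=p^k$, and the supremum is attained at $x=k(p-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $S$. In all cases $t\ge1$. Put $E(x)=\int\mu(x+s)B_t(s)\,ds$. By \eqref{eq:peano}, $E(x)\le\Delta_t^ku(x)$, with equality if $[x,x+kt]\subseteq[-\frac14,kp+\frac14]$.

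Each end interval of length $\frac14$ of the support of $B_t$ carries mass $4^{-k}/k!$. So if $[x,x+kt]$ is not contained in $[-\frac12,kp+\frac12]$, then
\[
E(x)\le2^k\|u\|_\infty-L\,4^{-k}/k!=0.
\]
This covers all $x$ when $t\ge p+\frac34$. In the other cases we may assume that
\begin{equation}
\label{eq:inside}
[x,x+kt]\subseteq[-\tfrac12,kp+\tfrac12].
\end{equation}

Suppose that $|t-a|\le\eta$ with $a\in S$. If $\dist(x,\Z)\ge\frac14$, then $\Delta_a^ku(x)=0$. Otherwise $x=j+\xi$ with $j\in\Z$ and $|\xi|<\frac14$. By \eqref{eq:inside} and $k\eta<\frac18$, we have $0\le j\le k(p-a)$. Thus $\Delta_a^ku(x)=\varphi(\xi)\,\Delta_a^kg(j)\le0$ by \eqref{eq:farkas}. In both cases, \eqref{eq:eta} gives $E(x)\le\frac12\le\frac12t^k$.

Suppose that $t\in I$. By \eqref{eq:inside}, $|x+it-ip|\le\frac12+k\eta<\frac34$ for $0\le i\le k$. Hence $u(x+it)=g(ip)\,\varphi(x+it-ip)$, and \eqref{eq:normalize} gives
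\[
E(x)\le\Delta_t^ku(x)=p^k\varphi(x+kt-kp)\le p^k.
\]
Both inequalities are equalities at $x=k(p-t)$.
\end{proof}

Put
\[
\gamma=\frac12\Bigl(\frac{\sin\pi\eta}{\pi(p+1)}\Bigr)^k<\frac12,
\]
and choose $\lambda>0$ with $\lambda(\frac12+\|\mu_S\|_\infty)\le\gamma$ for all $S\in\mathcal S$. We define three kinds of compactly supported functions by means of Lemma~\ref{lem:realize}.

\smallskip
\textbf{The functions $f_S$.} Apply Lemma~\ref{lem:realize} to $w=1-\frac\lambda2+\lambda\mu_S$ and $J=[-1,kp+1]$. Since $[w](t)=(1-\frac\lambda2)t^k+\lambda[\mu_S](t)$, Lemma~\ref{lem:mu} gives
\begin{subequations}
\begin{align}
\omega_k(f_S,t)&=\beta(t):=(1-\tfrac\lambda2)\,t^k+\lambda p^k
&&\text{for }t\in I,\label{eq:fS-bump}\\
\omega_k(f_S,t)&\le t^k
&&\text{if }\dist(t,S)\le\eta\text{ or }t\ge p+\tfrac34,\label{eq:fS-tight}\\
\omega_k(f_S,t)&\le(1+\gamma)\,t^k
&&\text{for all }t.\label{eq:fS-loose}
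\end{align}
\end{subequations}
Note that $\beta$ is increasing and does not depend on $S$. Choose $t_1\ge p+1$ with
\begin{equation}
\label{eq:t1}
t_1^k\ge2^k\|f_S\|_\infty\qquad\text{for all }S\in\mathcal S.
\end{equation}

\smallskip
\textbf{The function $f_1$.} This function creates slack between grid points. Apply Lemma~\ref{lem:realize} to $w(x)=1+\frac12\cos2\pi x$ and $J=[0,kt_1+1]$. We have
\[
\int\cos\bigl(2\pi(x+s)\bigr)B_t(s)\,ds
=\cos(2\pi x+\pi kt)\Bigl(\frac{\sin\pi t}{\pi}\Bigr)^k,
\]
and the maximum over $x$ is attained in $[0,1]$. Therefore
\begin{equation}
\label{eq:f1}
\omega_k(f_1,t)=t^k+\frac12\Bigl|\frac{\sin\pi t}{\pi}\Bigr|^k
\qquad\text{for }t\le t_1.
\end{equation}

\smallskip
\textbf{The function $f_2$.} This function creates slack at small steps. Apply Lemma~\ref{lem:realize} to $J=[0,ka_0]$ and $w=\frac12+\mathbf 1_J$. Since $B_t\le t^{k-1}$, we have $[w](t)\le\frac12t^k+ka_0t^{k-1}$. Using $2ka_0\le\rho p$, we obtain
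\begin{equation}
\label{eq:f2}
\omega_k(f_2,t)=\tfrac32t^k\quad\text{for }t\le a_0,
\qquad
\omega_k(f_2,t)\le t^k\quad\text{for }t\ge\rho p.
\end{equation}

\smallskip
Finally, let $\psi=\max\{\omega_k(f_1,\cdot),\,\omega_k(f_2,\cdot)\}$, and define
\begin{equation}
\label{eq:omega}
\omega(t)=
\begin{cases}
\max\{\psi(t),\beta(t)\}&\text{if }t\in I,\\
\psi(t)&\text{otherwise.}
\end{cases}
\end{equation}

\section{Proof of Theorem~\ref{thm:no-test}}
\label{s:proof}

\begin{lemma}
\label{lem:below}
Let $S\in\mathcal S$ and $t\ge0$. Then $\omega_k(f_S,t)\le\psi(t)$, unless $|t-a|<\eta$ for some $a\in\{a_0,\dots,p\}\setminus S$.
\end{lemma}

\begin{proof}
If $t\ge t_1$, then \eqref{eq:t1} and \eqref{eq:f1} give $\omega_k(f_S,t)\le t_1^k\le\psi(t_1)\le\psi(t)$. If $p+\frac34\le t\le t_1$, or if $\dist(t,S)\le\eta$, then \eqref{eq:fS-tight} and \eqref{eq:f1} give $\omega_k(f_S,t)\le t^k\le\psi(t)$.

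Now let $t<p+\frac34$. If $t\le a_0$ or $\dist(t,\Z)\ge\eta$, then $\psi(t)\ge(1+\gamma)t^k$ by \eqref{eq:f2} or \eqref{eq:f1}, respectively, and \eqref{eq:fS-loose} applies. Every remaining $t$ is at distance less than $\eta$ from an element of $\{a_0,\dots,p\}\setminus S$.
\end{proof}

\begin{lemma}
\label{lem:admissible}
The function $\omega$ is admissible and has property {\rm(iii)}.
\end{lemma}

\begin{proof}
The function $\psi$ is admissible and bounded, because $f_1$ and $f_2$ are continuous and compactly supported. By \eqref{eq:fS-bump} and Lemma~\ref{lem:below}, we have $\beta\le\psi$ at both endpoints of $I$. So $\omega$ is continuous and nondecreasing. Property (iii) follows from boundedness, \eqref{eq:f1} and \eqref{eq:f2}.
\end{proof}

\begin{lemma}
\label{lem:interpolate}
The function $\omega$ has property {\rm(i)}.
\end{lemma}

\begin{proof}
Let $|X|\le N$, and let $S$ be the set of all $a\in\{a_0,\dots,p-1\}$ with $\dist(a,X)<\eta$. Each point of $X$ accounts for at most one such $a$, so $S\in\mathcal S$.

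On $X\setminus I$ we have $\omega_k(f_S,\cdot)\le\psi$ by Lemma~\ref{lem:below}. On $I$ we have $\omega_k(f_S,\cdot)=\beta$. Hence
\[
\omega(t)=\max\{\omega_k(f_1,t),\,\omega_k(f_2,t),\,\omega_k(f_S,t)\}
\qquad\text{for }t\in X.
\]
Lemma~\ref{lem:glue} now provides the required function $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-test}]
By Lemma~\ref{lem:existence}, there is a positive relation for $p$ whose steps $a$ lie in $[\rho p,p-1]$. At these integers, \eqref{eq:f1}--\eqref{eq:omega} give $\omega(a)=a^k$. By \eqref{eq:mass},
\[
\sum_a\|Q_a\|\,\omega(a)=p^k<(1+\tfrac\lambda2)\,p^k=\beta(p)\le\omega(p).
\]
So the dilated function $t\mapsto\omega(pt)$ violates \eqref{eq:inequality} with $n=m=p$ and $\delta=1/p$. The properties in Lemmas~\ref{lem:admissible} and~\ref{lem:interpolate} are preserved by dilation.
\end{proof}

\section{Examples}
\label{s:examples}

\begin{example}
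For $k=2$, write $D_j=z^j-2+z^{-j}=z^{-j}(z^j-1)^2$. For integers $0<j<n$, we have the relation
\[
2D_n=D_{n+j}+D_{n-j}-(z^n+z^{-n})D_j.
\]
By continuity, it yields Konyagin's inequality \eqref{eq:konyagin}. The positive relation
\[
D_5=D_3+(z^3+z+z^{-1}+z^{-3})D_2
\]
yields $\omega(5\delta)\le\omega(3\delta)+4\omega(2\delta)$, with equality for $\omega(t)=t^2$. The inequality violated in section~\ref{s:proof} is a long inequality of this second type.
\end{example}

\begin{example}
Lemma~\ref{lem:length} fails for $k=1$. For every $p$ and $0<a<p$, the identity
\[
1-z^p=(1-z^a)+z^a(1-z^{p-a})
\]
is a positive relation with at most two steps. It expresses subadditivity.
\end{example}

\begin{example}
\label{ex:periodic}
Theorem~\ref{thm:no-test} also excludes tests of bounded length for $2\pi$-periodic functions on the range of steps $[0,1/k]$. Dilate the construction so that the finitely many functions $f_1$, $f_2$, $f_S$ are supported in intervals of length $1$, and so that the violated inequality has its arguments in $[0,1/k]$. Three such intervals fit into a period with gaps longer than $1$. So for $X\subset[0,1/k]$, the function in Lemma~\ref{lem:interpolate} can be taken $2\pi$-periodic.
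\end{example}

\section{Proofs of corollaries}
\label{s:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Each inequality \eqref{eq:inequality} involves finitely many values of $\omega$. It therefore holds if $\omega$ agrees with some $k$-th modulus on every finite set, and Theorem~\ref{thm:description}\,(a) applies. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
Let $\omega$ and $C$ be as in Theorem~\ref{thm:no-test}. The arguments of the violated inequality lie in $[\delta,1]$. Choose $s\in(0,1)$ with $Cs<\omega(\delta)$, and define
\[
\Omega(t)=\max_{j\ge0}\,s^j\,\omega(t/s^j).
\]
The $j$-th term is at most $Cs^j$. So the maximum is attained, and $\Omega$ is a uniform limit of admissible functions, hence admissible.

Let $|X|\le N$. Finitely many indices $j$ suffice to attain the maximum at the points of $X$. For each of them, choose a continuous, compactly supported $g_j$ whose $k$-th modulus agrees with $\omega$ on $s^{-j}X$. Applying Lemma~\ref{lem:glue} to the functions $s^jg_j(\cdot/s^j)$ proves property (i) for $\Omega$.

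Now let $t=s^i\tau$, where $i\ge0$ and $\tau\in[\delta,1]$. The terms with $j>i$ are at most $Cs^{i+1}$. Since $k\ge2$, the terms with $j<i$ are at most $Cs^js^{k(i-j)}\le Cs^{i+1}$. Hence $\Omega(s^i\tau)=s^i\omega(\tau)$.

Thus $\Omega$ violates \eqref{eq:inequality} at every scale $s^i\delta$, with the same relation and by the same factor greater than $1$. A $k$-th modulus satisfies all of these inequalities, so its ratio to $\Omega$ cannot tend to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BesovStechkin}
O.~V. Besov and S.~B. Stechkin, \emph{A description of the moduli of continuity in $L_2$}, Trudy Mat. Inst. Steklov. \textbf{134} (1975), 23--25 (Russian).

\bibitem{BNC15}
S.~I. Bezkryla, O.~N. Nesterenko, and A.~V. Chaikovs'kyi, \emph{On the third moduli of continuity}, Ukrainian Math. J. \textbf{66} (2015), 1589--1594.

\bibitem{BNC19}
S.~I. Bezkryla, O.~N. Nesterenko, and A.~V. Chaikovs'kyi, \emph{On one inequality for the moduli of continuity of fractional order generated by a semigroup of operators}, Ukra\"\i n. Mat. Zh. \textbf{71} (2019), no.~3 (Ukrainian).

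\bibitem{Chaikovskyi}
A.~V. Chaikovs'kyi, \emph{On some conditions for the second moduli of continuity}, Ukra\"\i n. Mat. Zh. \textbf{74} (2022), no.~9, doi:10.37863/umzh.v74i9.7068 (Ukrainian).

\bibitem{Dehn}
M.~Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. \textbf{57} (1903), 314--332.

\bibitem{Geit72}
V.~\`E. Geit, \emph{Embedding theorems for certain classes of periodic continuous functions}, Izv. Vyssh. Uchebn. Zaved. Mat. (1972), no.~4, 67--77 (Russian).

\bibitem{Geit98}
V.~\`E. Geit, \emph{On functions that are second moduli of continuity}, Izv. Vyssh. Uchebn. Zaved. Mat. (1998), no.~9, 38--41 (Russian).

\bibitem{Gomory}
R.~E. Gomory, \emph{Some polyhedra related to combinatorial problems}, Linear Algebra Appl. \textbf{2} (1969), 451--558.

\bibitem{GomoryJohnson}
R.~E. Gomory and E.~L. Johnson, \emph{Some continuous functions related to corner polyhedra}, Math. Programming \textbf{3} (1972), 23--85.

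\bibitem{Konyagin}
S.~V. Konyagin, \emph{On the second moduli of continuity}, Trudy Mat. Inst. Steklova \textbf{269} (2010), 150--152 (Russian).

\bibitem{KoeppeZhou}
M.~K\"oppe and Y.~Zhou, \emph{All cyclic group facets inject}, arXiv:1807.09758, 2018.

\bibitem{Marchaud}
A.~Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}, J. Math. Pures Appl. (9) \textbf{6} (1927), 337--425.

\bibitem{Nikolskii}
S.~M. Nikol'skii, \emph{Fourier series of functions with a given modulus of continuity}, Dokl. Akad. Nauk SSSR \textbf{52} (1946), no.~3, 191--194.

\bibitem{Shevchuk76}
I.~A. Shevchuk, \emph{Some remarks on functions of the type of a modulus of continuity of order $k\ge2$}, Questions of the Theory of Approximation of Functions and Its Applications, Inst. Mat. Akad. Nauk Ukrain. SSR, Kiev, 1976, pp.~194--199 (Russian).

\bibitem{ShevchukBook}
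I.~A. Shevchuk, \emph{Approximation by polynomials and traces of functions continuous on a segment}, Naukova Dumka, Kiev, 1992 (Russian).

\end{thebibliography}

\end{document}
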